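\documentclass[11pt,a4paper]{article}
\usepackage[a4paper, total={5.7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Locally self-avoiding circuit decompositions\\ at the asymptotically optimal minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"aggkvist asked which minimum degree allows the edges of an eulerian graph to be traversed without returning to any vertex within $\ell$ steps. Le proved that some function of $\ell$ suffices, and complete graphs show that about $\ell$ is necessary. We prove that every eulerian graph of minimum degree $(1+o(1))\ell$ decomposes into long closed trails in which every segment of length $\ell$ is a path. Nothing is assumed about the order, the maximum degree or the edge-connectivity. In particular, such a graph decomposes into paths whose lengths are all $(1-o(1))\ell$.
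\end{abstract}

\section{Introduction}

All graphs are finite and simple. A graph is \emph{even} if all its degrees are even, and a \emph{circuit} is a closed trail. A trail is \emph{$\ell$-step self-avoiding} if each of its segments of length at most $\ell$ is a path. In a circuit, segments are read cyclically.

H\"aggkvist \cite{H} and Kriesell conjectured the following statement. It was proved for 4-edge-connected graphs by Bensmail, Harutyunyan, Le and Thomass\'e \cite{BHLT}, and in general by Le.

\begin{theorem}[\cite{Le}]\label{thm:le}
For every $\ell$ there is $d_\ell$ such that all eulerian graphs of minimum degree at least $d_\ell$ have an $\ell$-step self-avoiding eulerian tour.
\end{theorem}

H\"aggkvist also asked how small $d_\ell$ can be. Oksimets showed that $d_3=6$ (see \cite{Le}). A complete graph on at most $\ell$ vertices has no path of length $\ell$, so degree about $\ell$ is needed. For complete graphs of odd order, degree $\ell+O(1)$ is enough (see \cite{Ji}). We have found no general bound linear in $\ell$ in the literature, even if several circuits are allowed in place of one tour. The closest result we know is due to Montgomery, M\"uyesser, Pokrovskiy and Sudakov \cite{MMPS}: all but $o(dn)$ edges of a $d$-regular graph on $n$ vertices can be decomposed into paths of length $(1-o(1))d$.

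Our main result shows that the trivial bound is asymptotically the right one for avoiding short cycles.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and all sufficiently large $\ell$, every even graph of minimum degree at least $(1+\eps)\ell$ can be decomposed into $\ell$-step self-avoiding circuits, each of length at least $\ell/\eps$.
\end{theorem}

In other words, the edges at each vertex can be paired so that a walk following the pairs never revisits a vertex within $\ell$ steps. The theorem falls short of H\"aggkvist's question in one respect: we do not merge the circuits into a single tour, so we do not prove $d_\ell=(1+o(1))\ell$.

Theorem \ref{thm:le} grew out of work on path-decompositions and the Bar\'at--Thomassen conjecture. Cutting our circuits into nearly equal parts, or into parts of length $\ell$, gives the following.

\begin{corollary}
A graph as in Theorem \ref{thm:main} can be decomposed into paths with lengths between $(1-2\eps)\ell$ and $\ell$. Also, all but an $\eps$-fraction of its edges can be decomposed into paths of length exactly $\ell$.
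\end{corollary}

For even graphs, the second statement replaces regularity in \cite{MMPS} by a minimum degree condition, and the first also covers every edge.

As in \cite{BHLT,Le}, we decompose the graph into paths and concatenate them. As in \cite{FFJ,MMPS}, random vertex labels keep the concatenated paths apart. We finish by the absorbing method \cite{RRS}. There are two main difficulties. The paths given by Lov\'asz's theorem are long only on average, and may all be short in a large part of the graph. We deal with this by a forward and a backward martingale, in the spirit of Lyons and Zheng \cite{LZ}. Moreover, if the maximum degree is unbounded then a labelling balanced on all neighbourhoods need not exist. We move the imbalance onto a tiny share of the edges at vertices of huge degree, and repair these edges in rounds.

Section \ref{sec:pre} collects the tools. Section \ref{sec:bal} introduces balanced graphs and states Theorem \ref{thm:system}, which covers most of such a graph by a flexible family of trails. We deduce Theorem \ref{thm:main} from it in Section \ref{sec:main}, and prove it in Section \ref{sec:system}.

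\section{Preliminaries}\label{sec:pre}

We write $\vol X$ for the sum of the degrees of the vertices in $X$. Lov\'asz \cite{Lo} proved that a graph on $n$ vertices decomposes into at most $n/2$ paths and cycles. Adding a pendant edge at each vertex of even degree gives the following form.

\begin{proposition}\label{prop:lovasz}
Every graph has a path-decomposition in which each vertex of odd degree is an end of exactly one path, and each other vertex is an end of zero or two paths.
\end{proposition}

The next result is due to Haxell \cite{Ha}; see also \cite[Theorem 2]{GH}.

\begin{proposition}\label{prop:haxell}
Let the vertices of a graph be partitioned into classes, and suppose that no independent set meets every class. Then there are $j\ge1$ classes and a set $D$ of at most $2j-2$ vertices such that every vertex of these classes has a neighbour in $D$.
\end{proposition}

We also use the local lemma and the inequalities of Chernoff, Azuma and McDiarmid; see \cite{AS}.

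\begin{proposition}\label{prop:lll}
Let finitely many events $A$ be determined by independent variables. If $0\le x_A<1$ and $\Pr(A)\le x_A\prod_B(1-x_B)$ for each $A$, where $B$ ranges over the other events sharing a variable with $A$, then with positive probability none of the events occurs.
\end{proposition}

After this section, the events to which we apply it have probability $d^{-\omega(1)}$ and each shares variables with $d^{O(1)}$ others, where $d\to\infty$. Chernoff's bound is then used also for sums in which each term shares variables with at most $\log^{O(1)}d$ other terms \cite{Ja}.

The point of our first lemma is that one set $X^*$ works for all $Z$ and $H'$.

\begin{lemma}\label{lem:escape}
Let $0<\alpha<1$ and $\beta=\alpha/20$. There is $C=C(\alpha)$ with the following property. Let $H$ have minimum degree at least $b$, and let $X\subseteq V(H)$. Then there is $X^*\supseteq X$ with $\vol X^*\le C\vol X$ such that $H'-X-Z$ has a path of length $\lfloor\beta b\rfloor$ starting at $v$ whenever
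\begin{itemize}[nosep]
\item $|Z|\le(1-\alpha)b$ and $v\notin X^*\cup Z$, and
\item $H'$ is a spanning subgraph with $d_{H'}(y)\ge(1-\beta)d_H(y)$ for all $y\notin X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_0=X$. Given $X_j$, call $U\supseteq X_j$ \emph{admissible} if each $u\in U\setminus X_j$ can select at least $\alpha d_H(u)/2$ neighbours in $U$ so that each $y\in U\setminus X_j$ is selected at most $\alpha d_H(y)/4$ times. Counting selections gives $\vol(U\setminus X_j)\le(4/\alpha)\vol X_j$. Let $X_{j+1}$ be a maximal admissible set, and let $X^*=X_{\lceil1/\beta\rceil}$.

Suppose that the path does not exist. Choose $j<\lceil1/\beta\rceil$ such that $X_{j+1}\setminus X_j$ contains at most $\beta b$ vertices of $Z$. Let $Y$ be the component of $v$ in $H'-X_j-Z$. In a depth-first search tree of $Y$ rooted at $v$, each vertex has fewer than $\beta b$ ancestors. Keep the selections of the vertices of $X_{j+1}\setminus Y$, and let each $y\in Y$ select its $H'$-neighbours that are descendants of $y$ or lie in $X_j$. There are at least $(\alpha-2\beta)d_H(y)$ of these.

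Outside $Y\cup X_j$ no vertex is selected more often than before. A vertex $y\in Y$ is selected only by its ancestors, by vertices of $Z\cap(X_{j+1}\setminus X_j)$, or along edges missing from $H'$. This happens at most $3\beta d_H(y)$ times. So $X_{j+1}\cup Y$ is admissible, and $v\in X_{j+1}$, a contradiction.
\end{proof}

We shall partition the edges at each vertex into sets called \emph{nodes}. Each edge then lies in two nodes, one at each end. An edge of a node \emph{leads to} the vertex and the node at its other end.

Suppose that all nodes have between $d$ and $2d$ edges and that the vertices have labels from a set $\Lambda$. Fix an order $\preceq$ of the vertices by non-decreasing degree, and list the edges of each node in the order of the vertices they lead to. Given $\zeta>0$, the $i$th edge is \emph{late} in the node if, for some $i'\le i$ and some label, the number of the first $i'$ edges leading to this label differs from $i'/|\Lambda|$ by more than $\zeta d$. This resembles the freezing of variables in Beck's method \cite{Be}.

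\begin{lemma}\label{lem:label}
Given $\Lambda$ and $\zeta$, there is $c>0$ such that the following holds for large $d$, with $\eta=e^{-cd}$. The vertices can be labelled so that, for each vertex $u$, at most $\eta d(u)$ edges at $u$ are late at their other end.
\end{lemma}

\begin{proof}
Choose the labels uniformly and independently. For small $c$, an edge is late in a given node with probability at most $\eta^{100}$. Let $f_u$ be the fraction of the edges at $u$ that are late at their other end. It depends only on the labels of the vertices $u'\preceq u$. For these, let $K(u,u')$ be the number of nodes leading to both $u$ and $u'$, divided by $d(u)$; put $K(u,u')=0$ otherwise. Relabelling $u'$ changes $f_u$ by at most $K(u,u')$. The row sums of $K$ are at most $2d$. So are the column sums, since $d(u)\ge d(u')$.

Let $I_j=I_j(u)=\{u':K(u,u')\ge2^{-j}\}$ and $n_j=|I_j|+2^{j/2}$, and let $M_j$ be the expectation of $f_u$ given the labels on $I_j$. We let $j$ run from $j_0=\lceil10\log_2(1/\eta)\rceil$ up to a value for which $M_j=f_u$. Let $A_{u,j_0}$ be the event $M_{j_0}>\eta/2$, of probability at most $2\eta^{99}$. For $j>j_0$ let $A_{u,j}$ be the event $M_j-M_{j-1}>\eta^22^{-j}n_j$. By McDiarmid's inequality, applied given the labels on $I_{j-1}$, its probability is at most $\exp(-\eta^4n_j/2)$.

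Apply Proposition \ref{prop:lll} with $x=8^{-j}$ for $A_{u,j}$. A vertex lies in at most $2d2^j$ sets $I_j(u)$, so the events using its label have $\sum x\le4d\eta^{20}$. It thus suffices that $\Pr(A_{u,j})\le8^{-j}\exp(-8d\eta^{20}|I_j|)$. This holds for $j=j_0$ as $|I_{j_0}|\le4d\eta^{-10}$, and for $j>j_0$ as $\eta^4n_j\ge2^{j/10}$. If no event occurs then, since $\sum_j2^{-j}|I_j|\le4d$, we get $f_u\le\eta/2+\eta^2(4d+1)\le\eta$.
\end{proof}

\section{Balanced graphs}\label{sec:bal}

\subsection{Labels, terminals and the reserve}

Choose constants from right to left so that
\[
1/d\ll\xi\ll1/m\ll1/k\ll\gamma\ll1/q\ll\theta\ll\eps\ll1,
\]
where $q$ is a prime dividing $k$. Put
\[
\ell=\lfloor(1-10\eps)d\rfloor,\qquad \ell_0=(1-7\eps)d/q,\qquad r=q^{m-1},\qquad s=\lceil d^{1/100}\rceil .
\]
From now on \emph{self-avoiding} means $\ell$-step self-avoiding. For Theorem \ref{thm:main} it suffices to decompose every even graph of minimum degree at least $d$ into self-avoiding circuits of length at least $q\ell/2$.

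Fix a connected $(\Delta-1)$-regular graph $\Gamma$ on $[k]$ with an edge between any two disjoint sets of size at least $\eps k$. Expanders give such a graph with $\Delta$ depending only on $\eps$.

A \emph{label} consists of a \emph{point} $p\in\mathbb F_q^m$, a \emph{class} $c\in[k]$ and a \emph{colour} in $\mathbb Z_r$. Its \emph{phase} is $p_1$. A \emph{cell} is the set of labels with given $(p_1,p_2,c)$. Let $\Lambda$ be the set of all labels, and $\mu(A)=|A|/|\Lambda|$. A vertex, or one of its nodes, is \emph{in} $A$ if its label is.

Consider a labelled graph $G'$ with nodes, some of which are called \emph{terminals}. A vertex with a terminal is a \emph{port}, and it is \emph{small} if it has fewer than $\sqrt s$ nodes. The nodes of each vertex are grouped into a sequence of \emph{sites}. We call $G'$ \emph{balanced} if the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item Each node $x$ has $d-2\le|x|\le2d$. For each label, $(1\pm\xi)|x|/|\Lambda|$ of its edges lead to this label, and $(1\pm2\xi)|x|/(s|\Lambda|)$ of them lead to terminals with this label. At most $3d/\sqrt s$ of its edges lead to small ports.
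\item Each site has at most $2s$ nodes, and each site of a port has one or two terminals. A vertex with several sites is a port, and its sites have at least $s$ nodes.
\end{enumerate}

Let $G'$ be balanced. The edges of a node that lead to a given label form two \emph{bundles}: those leading to terminals and the others. An edge set is \emph{$a$-sparse} if it contains at most an $a$-fraction of each bundle. An edge is a \emph{reserve edge} if the classes of its ends are equal or adjacent in $\Gamma$, or if both its nodes are terminals. Let $G^\circ$ be obtained from $G'$ by deleting the small ports and all edges lying in a terminal. Each remaining vertex loses an $O(1/\sqrt s)$-fraction of its edges. Degrees and volumes refer to $G'$.

\subsection{Types}

Let $\sigma=(\sigma_1,\dots,\sigma_q)$ be an ordering of the phases. An end of a trail of length at least $\ell$ has \emph{type} $\sigma$ if, for $1\le j\le\ell$, the vertex at distance $j$ from this end can have phase $\sigma_i$ only when $j\ge(i-5)\ell_0$. If several types are possible we fix one. Two types are \emph{compatible} if one is the reverse of the other, up to one transposition of consecutive entries. The two positions of any phase then add up to at least $q$. Since $(q-10)\ell_0>\ell$, joining two self-avoiding trails at ends of compatible types gives a self-avoiding trail.

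\begin{lemma}\label{lem:match}
Suppose that an even number of ends is given, $n\pm e$ of each type, where $n\ge10(q!)^3(e+q)$. Then they can be split into compatible pairs.
\end{lemma}

\begin{proof}
The compatibility graph is $q$-regular. Two steps in it realise any transposition of consecutive entries, so it is connected and not bipartite. Give each edge the weight $\lfloor(n-e)/q\rfloor$. Each type lacks at most $2e+q$ units. Pair up the missing units, join each pair by an odd walk of length less than $2\cdot q!$, and alternately add and subtract 1 along it. The weights stay non-negative.
\end{proof}

\subsection{Extending a trail}

Let $\CC$ be a family of at most $C_0$ sets of labels, each with $\mu\ge1/C_0$. A \emph{plan} is a sequence $A_1,\dots,A_h$ in $\CC$ with $h\le C_0d$ that changes its value at most $C_0$ times. It is \emph{feasible} for a trail $W$ if the following holds for each $i$: whenever $W$ is extended by vertices in $A_1,\dots,A_{i-1}$, at most $(1-\eps)\mu(A_i)d$ of its last $\ell$ vertices are in $A_i$. Here only the vertex sequence of $W$ matters, and its edges need not lie in $G'$.

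\begin{lemma}\label{lem:extend}
There is $C=C(C_0,\theta)$ such that for every vertex set $X$ and edge set $E$ there is a set $X^*$ with $\vol X^*\le C(\vol X+|E|)$ and the following property. Let $W$ be a self-avoiding trail ending at $v\in V(G^\circ)\setminus X^*$, let $A_1,\dots,A_h$ be a feasible plan, and let $H\subseteq G^\circ$. Suppose that each vertex $u$ of $G^\circ$ in $A_{i-1}$ (or $u=v$, if $i=1$) has at least $(1-\sqrt\theta)\mu(A_i)d(u)$ $H$-neighbours in $A_i$. Then $W$ has a self-avoiding extension by a trail of $H-X-E$ whose $i$th new vertex is in $A_i$.
\end{lemma}

\begin{proof}
First add to $X$ each vertex $u$ with more than $\theta d(u)/C_0$ edges in $E$. Given a set $Y\supseteq X$, let $Y^+$ consist of $Y$, of the vertices $u$ with more than $\theta d(u)/C_0$ neighbours in $Y$, and, for each $A\in\CC$, of the set given by Lemma \ref{lem:escape} for $Y$ in the subgraph of $G^\circ$ induced by $A$. Here $\alpha=\eps/2$ and $b=(1-\theta)\mu(A)d$. Thus $\vol Y^+=O(\vol Y)$.

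Split the plan into a bounded number of moves. Each move is one step into a new set, or at most $\beta b$ steps inside the current set. A move starting outside $Y^+$ can be made in $H-Y-E$, avoiding the last $\ell$ vertices and the edges used so far, of which there are $O(C_0)$ at any vertex. For a single step this follows from feasibility by counting neighbours, and otherwise from Lemma \ref{lem:escape}. So we obtain $X^*$ from $X$ by applying $Y\mapsto Y^+$ a bounded number of times.
\end{proof}

Let $D=d/(q^2k)$. A \emph{base} for $W$ is a set $F$ of cells, one for each class of a connected subgraph of $\Gamma$ with at least $\eps k$ vertices, each containing at most $(1-4\eps)D$ of the last $\ell$ vertices of $W$. Every trail has a base. Indeed, at least $6\eps k$ classes have such a cell, and by the choice of $\Gamma$ they induce a component of size at least $\eps k$.

\begin{lemma}\label{lem:plan}
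There is $C_1=C_1(k)$ such that for every trail $W$ with a base $F$ there is a feasible plan of cells, with $C_0=C_1$ and length at least $q\ell$, having these properties.
\begin{itemize}[nosep]
\item It starts with two copies of any prescribed cell of $F$, and at most $C_1$ of its first $\ell$ terms belong to $F$.
\item Consecutive classes are equal or adjacent in $\Gamma$.
\item Its last $\ell$ terms have $p_2\ne0$. A trail that follows it and then makes one more step ends with a type.
\end{itemize}
The plan depends only on the cells of the vertices of $W$.
\end{lemma}

\begin{proof}
Let $\rho=\lfloor\theta D\rfloor$, and let $M$ be the largest multiple of $q$ with $M\rho\le(1-6\eps)d$. The plan consists of boundedly many \emph{runs} of $\rho$ equal cells, joined by boundedly many connecting steps. The latter are negligible in all counts.

For the first $M$ runs, make the connecting steps in $F$. Place each run in a cell outside $F$ whose class is equal or adjacent to a class of $F$, and which contains at most $(1-4\eps)D$ of the last $M\rho$ vertices. Such a cell exists, since $(1-\eps)(1-q^{-2})(1-4\eps)d>M\rho$. These runs form a word of length $M$ in which each cell occurs at most $a=\lfloor(1-3\eps)D/\rho\rfloor$ times.

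Fix a target word with the same bound that lists the phases in order, each $M/q$ times, and avoids $p_2=0$. We can pass to it by changing one letter at a time, with no cell occurring more than $a+1$ times: correct one position and, if the new letter is now too frequent, replace a misplaced copy of it by the letter just removed. Continue the plan with all these words in turn, and then with $q$ copies of the target. Any $M$ consecutive runs use a cell at most $a+1$ times, so the connecting steps may now use any cells. In the last word, keep them in the current phase and outside $p_2=0$. Each phase there lasts for $M\rho/q\ge\ell_0$ steps, which gives the type.
\end{proof}

\subsection{A flexible family of trails}

Let $\Pi$ be a pair of classes. A \emph{$\Pi$-slot} is a marked passage of an oriented trail through a vertex with class in $\Pi$, assigned to one of the nodes of this vertex. It has an incoming and an outgoing \emph{side}. \emph{Rejoining} means cutting trails at some slots and, for each $\Pi$, joining incoming sides of $\Pi$-slots to outgoing sides of $\Pi$-slots by paths whose vertices all have their class in $\Pi$.

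\begin{theorem}\label{thm:system}
Every balanced graph has a set $\Phi$ of reserve edges and a family $\WW$ of edge-disjoint self-avoiding trails avoiding $\Phi$, with lengths between $q\ell/2$ and $d^3$, such that the following hold.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{W1} $\WW$ covers all non-reserve edges. Its reserve edges together with $\Phi$ form a $3\theta$-sparse set. The set $\Phi$ consists of $2\Delta$ edges from each non-port, their \emph{owner}, to terminals of its own class.
\item\label{W2} Every end lies at a terminal and has a type. Each terminal $z$ has $n_z\pm5\gamma s$ ends of each type, where $n_z\ge s/(2q^3q!)$.
\item\label{W3} Each terminal has $\log^3d$ designated \emph{deep} ends of each type. Deep ends belong to distinct trails, which have no slots and have length at least $\ell\log^3d$.
\item\label{W4} For each pair $\Pi$, each terminal with class in $\Pi$ has at least four $\Pi$-slots. If $\Pi\in E(\Gamma)$, so has every node with class in $\Pi$.
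\item\label{W5} After any rejoining, all walks are open, self-avoiding, and pass at most $k$ slots or joining paths. Each trail of $\WW$ has length at least $q\ell/2$ before its first slot and after its last. A slot at a terminal is the only slot of its trail, and both its sides, viewed as ends, have types.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $G$ be even with minimum degree at least $d$. We turn $G$ into a balanced graph by severing a few edges, and apply Theorem \ref{thm:system}. The slots absorb the unused reserve, and Lemma \ref{lem:match} closes the trails. Restoring a severed edge creates new ends, which must be extended through the reserve. For this we need to know the trails behind these ends, so the nearby reserve must already be absorbed. We therefore absorb and restore alternately, in a growing sequence of regions.

\subsection{Severing edges}

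Split the edges at each vertex into nodes of size between $d$ and $2d$, and apply Lemma \ref{lem:label} with $\zeta=\xi/(4|\Lambda|)$. A node is \emph{bad} if it has more than $\zeta d$ late edges, and these edges are then \emph{severed}. Using a balanced orientation, assign each severed edge to a bad node in which it is late, so that each bad node $x$ receives at least three. The vertices they lead to form the set $S_x$ of \emph{targets} of $x$. A vertex $u$ is a target of at most $\eta d_G(u)$ nodes.

Replace each severed edge by two \emph{stubs}, one in each of its nodes. A stub is an edge to a new, private clique of order about $3d/2$, in which all labels are equally frequent and each vertex has one node. The new vertices are \emph{virtual} and the old ones \emph{real}. In a bad node, the stubs replacing late edges lead to all labels as evenly as possible. Any other stub leads to the same label as the edge it replaces. Finally, for two of the edges assigned to each bad node $x$, delete the stub lying in $x$. The remaining stubs of the edges assigned to $x$, at both ends, are the \emph{stubs of $x$}. Real vertices still have even degree.

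A vertex with fewer than $s$ nodes forms one site, and the nodes of any other vertex are grouped into sites of size between $s$ and $2s$. Independently in each site, of size $a$ say, choose $\lfloor a/s\rfloor$ or $\lceil a/s\rceil$ terminals so that each node is chosen with probability $1/s$. By the local lemma some choice gives a balanced graph $G'$. Take $\WW$ and $\Phi$ from Theorem \ref{thm:system}.

We shall modify the family $\WW$. Ends at virtual vertices are ignored. A \emph{loose end} is an end at a real vertex that is waiting to be extended. An \emph{open point} is an unpaired end with a type, or a slot that has not yet been declared closed. A segment is \emph{real} if all its vertices are. We maintain two properties.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} Every real segment of length at most $\ell$ is a path.
\item\label{I2} No real segment of length at most $\ell$ joins an open point to a place that is or has been a loose end.
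\end{enumerate}

\subsection{Absorbing the reserve}

Call two sites adjacent if they are consecutive at a vertex, share an edge, or both contain an edge, end or slot of the same member of $\WW$. Let $N(B)$ consist of the sites in or adjacent to $B$. Then $|N(B)|\le d^5|B|$.

We absorb in \emph{stages} $j=1,2,\dots$, using sets of sites $B_j\supseteq N(B_{j-1})$, where $B_j=\emptyset$ for $j\le0$. Stage $j$ has three steps.

\emph{Choosing edges.} Take the unused edges outside $\Phi$ that lie in a site of $B_j$, and the unused edges of $\Phi$ whose owner is in $B_j$. Assign each to a pair $\Pi$ containing the classes of its ends, with $\Pi\in E(\Gamma)$ if possible. We arrange that each real non-port $v$ has even degree in every pair, as follows. If $v\in N(B_j)\setminus B_j$, which happens at most once, we add at most $\Delta$ edges owned by $v$. If $v\in B_j\setminus B_{j-1}$, then all unused edges at $v$ have been taken. Their number is even, and we distribute the at least $\Delta$ remaining edges owned by $v$ suitably.

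\emph{Rejoining.} Apply Proposition \ref{prop:lovasz} to the edges of each pair $\Pi$. Orient the paths so that at most one starts and at most one finishes at each vertex. At each such vertex cut an unused $\Pi$-slot, lying at a terminal if the vertex is a port, and rejoin along the paths. We can take the slot in a site of $N^2(B_j)\setminus B_{j-2}$, since all edges taken lie in such sites, and a site is of this kind in at most four stages. At a real vertex, a side is left over only at a terminal, where it becomes an end with a type.

\emph{Closing.} Declare all slots in $B_{j-2}$ closed. At each real port, use Lemma \ref{lem:match} to pair the ends in its sites of $B_{j-2}\setminus B_{j-3}$, together with any end left over from stage $j-1$. If their number is odd, leave over one of the new ends. The next site of this port is treated in stage $j+1$, if there is one. If there is none then all edges at the port are used. So the number is even, provided that the port has no loose end.

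The counts in \ref{W2} will change by only $O(\log^3d)$, so Lemma \ref{lem:match} applies. By \ref{W5}, a stage preserves \ref{I1} and \ref{I2}.

\subsection{The regions}

Let $h_0=C_1d+1$. A \emph{route} for a trail $W$ is a trail of reserve edges, of length between $q\ell$ and $h_0$, that extends $W$ to a self-avoiding trail and ends with a type at a terminal. Let $Z$ be a set of sites. A real vertex $u$ with $d(u)\ge d^4$ is \emph{trapped} by $Z$ if there are a self-avoiding trail $W$ ending at $u$ and a $4\theta$-sparse set $E$ such that every route for $W$ has an edge in $E$ or in a site of $Z$. Let $T(Z)$ be the set of trapped vertices. It grows with $Z$.

\begin{claim}\label{cl:trap}
$\vol T(Z)\le d^2|Z|$.
\end{claim}

\begin{proof}
Let $E_Z$ be the set of at most $4sd|Z|$ edges in sites of $Z$. Let $X$ consist of the vertices for which, for some cell, half of the edges leading to terminals in this cell lie in $E_Z$. Apply Lemma \ref{lem:extend} to $X$, $E_Z$ and the family of cells. Then $\vol X^*=O(s|E_Z|)$. Call a terminal \emph{blocked} if an $\eps$-fraction of its edges to its own cell lie in $E_Z$ or lead to $X^*$. The blocked terminals contain $O(s|E_Z|)$ edges.

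Let $W$ and $E$ show that $u$ is trapped, and let $A$ be a cell of a base for $W$. There are $\Omega(d(u)/s^2)$ edges from terminals of $u$ to terminals in $A$. Most of them avoid $E$ and the last $\ell$ vertices of $W$. Suppose that one of these is outside $E_Z$ and leads to an unblocked terminal. Then we can follow it, step to a vertex of $G^\circ-X^*$ in $A$, follow the rest of the plan of Lemma \ref{lem:plan} by Lemma \ref{lem:extend}, and step to a terminal of the current class with $p_2=0$. This gives a route avoiding $E\cup E_Z$, which is impossible. Hence $\vol T(Z)=O(s^3|E_Z|)\le d^2|Z|$.
\end{proof}

For a vertex set $U$, let $Q(U)$ be the set of sites of real vertices that contain a stub of a bad node with a target in $U$. Then $|Q(U)|\le5d\eta\vol U$. Let $R_0(U)=U$, and obtain $R_{j+1}(U)$ from $R_j(U)$ by adding each vertex $u$ with at least $d(u)/d^6$ neighbours in it. Let $R(U)$ be the set of sites containing an edge incident with $R_{h_0}(U)$. Then $|R(U)|\le2(2d^6)^{h_0}\vol U$. Put $w=\lceil\log d\rceil$ and $g=\lceil\log^2d\rceil$.

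\begin{claim}\label{cl:regions}
There are sets of sites $Z_0,Z_1,\dots$, eventually empty, such that for $T_i=T(Z_i)$, $T_{-1}=V(G)$ and all $i\ge0$:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $Z_i\supseteq N^{w+4}\big(Z_{i+1}\cup Q(T_{i-1})\big)\cup R(T_{i+g})$;
\item $\vol T(Z_i\cup X)\le\vol T_i+2d^2|X|$ for every set of sites $X$.
\end{enumerate}
\end{claim}

\begin{proof}
Start with empty sets. Repeatedly add to some $Z_i$ a site required by (a), or a set $X$ violating (b). By Claim \ref{cl:trap}, additions of the second kind account for at most $\vol T_i/(2d^2)\le|Z_i|/2$ sites. So $|Z_i|$ is always at most twice the size of the right-hand side of (a). Suppose that $|Z_i|\le b_i:=\eta^{(i+1)/2}\vol V(G)$ for all $i$. Then twice this size is at most
\[
\Big(2d^{5w+20}(1+5d^3)\eta^{1/2}+4(2d^6)^{h_0}d^2\eta^{g/2}\Big)b_i\le b_i .
\]
Thus the bounds $|Z_i|\le b_i$ are preserved, and the process stops.
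\end{proof}

\subsection{Restoring the edges}

We work in \emph{rounds} $i$, starting with a large $i$ and going down to $0$. Before round $i$, the current set $B_j$ lies in $Z_{i+1}$, all bad nodes with a target in $T_i$ have been restored, and there is no loose end in $T_i$. The round has three parts.

\medskip\noindent\textbf{Part 1.} Run a stage with the set $N(Z_{i+1})\cup Q(T_{i-1})$, and then $w$ stages with $B_j=N(B_{j-1})$. By Claim \ref{cl:regions}(a), we have $N^3(B_j)\subseteq Z_i$ throughout. Loose ends will occur only at vertices of degree at least $d^4$. If all sites of such a vertex lie in $Z_i$ then it is in $T_i$. So the proviso in the closing step is met.

\begin{claim}\label{cl:closed}
Let $x$ be an unrestored bad node with a target in $T_{i-1}$. After Part 1, no real segment of length at most $2\ell$ that continues a stub of $x$ contains an open point.
\end{claim}

We prove this after describing the other two parts.

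\medskip\noindent\textbf{Part 2.} Restore these nodes one at a time. Let $x$ be a node of the vertex $v$. All stubs of $x$ are in use; delete them from their trails. This leaves a loose end at each target, and $|S_x|-2$ ends at $v$. Treat the latter in turn. Follow the trail from $v$ for $\ell$ steps, stopping at a virtual vertex. If we meet $S_x$, cut the trail at the first such vertex, unless it ends there; the two new ends are loose. Then extend the end at $v$ by an unused edge $vu$, where $u\in S_x$ is not that first vertex. This is possible, as at least three such edges are unused. The last two edges form a path $uvu'$. All new ends at targets are loose.

Property \ref{I1} is preserved, and so is \ref{I2} by Claim \ref{cl:closed}. Each target of $x$ receives at most $5d$ loose ends.

\medskip\noindent\textbf{Part 3.} Extend all loose ends in $T_{i-1}$. We do so in two batches, each containing at most one end of any trail. For each end in a batch, we choose a route for the longest real segment of length at most $\ell$ behind it. These routes consist of unused edges, avoid $\Phi$ and $Z_i$, and no two of them use the same site. We stop a route $u_0u_1\dots$ at the first $u_j$ that is virtual or outside $R_j(T_{i-1})$. If $u_j$ is real, it becomes a loose end outside $T_{i-1}$. A route that is not stopped is joined to a compatible deep end at its terminal. This preserves \ref{I1} and \ref{I2}.

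\begin{claim}
Part 3 is possible, and at most $d(u)/d^4$ loose ends are ever created at a vertex $u$.
\end{claim}

\begin{proof}
Part 2 creates at most $5d\eta d_G(u)$ loose ends at $u$ over all rounds. Fix $j$, and consider the latest round $i$ in which a route was stopped at $u_j=u$. The sets $T_{i-1}$ grow as $i$ decreases. So all routes stopped at $u_j=u$ entered $u$ from $R_{j-1}(T_{i-1})$, and there are fewer than $d(u)/d^6$ of them. Summing over $j\le h_0$ proves the bound.

The edges added in Part 3 of round $i'$ lie in sites of $R(T_{i'-1})\subseteq Z_{i'-1-g}$, when this index is non-negative. So a site outside $Z_i$ has been used by at most $2g+2$ routes. Hence the used reserve edges outside $Z_i$ form, with $\Phi$, a $4\theta$-sparse set. Also, every terminal outside $Z_i$ still has deep ends of all types. Their trails are untouched, since they do not meet $N^2(B_j)$ (see the next proof).

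Apply Proposition \ref{prop:haxell}, with the routes for each end as a class, two routes being adjacent if they use a common site. If it fails, there are $j$ ends and a set $X$ of at most $4h_0j$ sites such that the vertices of these ends lie in $T(Z_i\cup X)\setminus T_i$. These vertices have volume at least $d^4j>2d^2|X|$, contrary to Claim \ref{cl:regions}(b).
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:closed}]
Call a member of $\WW$ \emph{old} at stage $j$ if it meets $N^2(B_j)$. A member that is joined to something in a stage is old. A member that is cut in Part 2 either contains a deleted stub, and so is old, or has been joined to something before. Thus every member that has been touched is old, except for trails attached by their deep end in Part 3.

Such a trail becomes old within $g+2$ rounds, since the first stage of round $i$ includes $Z_{i+1}$. Until then it contains no stub being restored, and each round cuts it at most $\ell$ steps further from its deep end. Its only open point is its other end. By \ref{W3}, this end is out of reach of the segments in the claim.

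Therefore, at any stage $j$ of Part 1, the first open point on such a segment lies in $N^3(B_j)\subseteq B_{j+3}$. It is closed or paired by stage $j+6$. By \ref{W5} and \ref{I2}, after passing at most $k$ open points in this way, we advance $\ell$ steps or reach a virtual vertex. So $O(k)<w$ stages suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In round $0$ all remaining bad nodes are restored. No route is then stopped, as no stubs remain and $T_{-1}=V(G)$. So there are no loose ends. Run three more stages with all sites. Now every edge of $G$ is used and every end at a real vertex is paired. By \ref{I1} we have decomposed $G$ into self-avoiding circuits.

If a circuit contains an edge of a route, consider the last such route to be made. It was neither stopped nor cut, as otherwise a later route would follow it. So the circuit has length at least $q\ell$. Any other circuit arises from $\WW$ by rejoining and pairing alone, and has length at least $q\ell/2$ by \ref{W5}.
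\end{proof}

\section{Proof of Theorem \ref{thm:system}}\label{sec:system}

\subsection{Extending many trails at once}

Let $\CC$ be as in Lemma \ref{lem:extend}, and let $H\subseteq G'$. A \emph{request} at a terminal $z$ consists of a self-avoiding trail $W$ ending at the vertex of $z$, a feasible plan $A_1,\dots,A_h$ with $h\ge\ell$, and a set $A_{h+1}\in\CC$ disjoint from the last $\ell$ terms. We require that $H$ contain all but a $4\theta$-fraction of the edges from $z$ to $A_1$, from each vertex of $G^\circ$ in $A_{i-1}$ to $A_i$, and from each vertex of $G^\circ$ in $A_h$ to terminals in $A_{h+1}$. The request is \emph{met} by a trail of $H$ that extends $W$ self-avoidingly along $A_1,\dots,A_{h+1}$ and ends at a terminal.

\begin{lemma}\label{lem:requests}
There is $\gamma_0=\gamma_0(C_0,\gamma)>0$ such that, if each terminal has at most $\gamma_0s$ requests, then all requests can be met by edge-disjoint trails whose union is $\theta$-sparse, with at most $\gamma s$ of them ending at each terminal.
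\end{lemma}

\begin{proof}
Give each bundle $b$ a set of $\lfloor\theta|b|\rfloor$ tickets, and each terminal a set of $\lfloor\gamma s\rfloor$ tickets. A \emph{candidate} for a request at $z$ is a trail meeting it, with its first edge in $z$ and all inner edges in $G^\circ$, together with distinct tickets: one from both bundles of each edge, and one from its last terminal. Two candidates are adjacent if they share an edge or a ticket.

Suppose that Proposition \ref{prop:haxell} gives $j$ requests and a set $D$ of fewer than $2j$ candidates. Call an edge \emph{spoilt} if $D$ uses it, or uses half the tickets of one of its bundles. There are $O(jd)$ spoilt edges, and only $O(j)$ of them lie in terminals. Here the constants depend only on $C_0$ and $\gamma$. Moreover, $O(j/s)$ terminals have all their tickets used by $D$.

Let $X$ consist of the vertices for which, for some $A\in\CC$, half of the edges to terminals in $A$ are spoilt or lead to such a terminal. Then $\vol X=O(jd)$. Lemma \ref{lem:extend}, applied to $X$ and the spoilt edges, gives $X^*$ with $\vol X^*=O(jd)$. By (B1), $O(jd/s)$ edges lead from $X^*$ to terminals. At the terminal of each of the $j$ requests, $\Omega(d)$ edges must be spoilt or lead to $X^*$, as otherwise some candidate has no neighbour in $D$. So these requests lie at $O(j/s)$ terminals. This gives $j=O(\gamma_0j)$, a contradiction for small $\gamma_0$.
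\end{proof}

\subsection{The trails with slots}

Divide the classes into $q$ equal \emph{groups}. Partition $E(\Gamma)$ into at most $2q^2\Delta$ matchings, each lying within two groups. For each matching $\Pi_1,\dots,\Pi_h$, choose a third group, and call the three groups \emph{forbidden}. Among the labels of the third group, let $J_0$ be those of phase 0, let $J_h$ be those of phase 1, and for $0<i<h$ let $J_i$ be those of phase 2 and colour $i$.

Give each non-terminal node $x$ with class in $\Pi_i$ between four and ten $\Pi_i$-slots, at random with mean $5|x|/d$. Give each slot an incoming edge from a terminal in $J_{i-1}$ and an outgoing edge to a terminal in $J_i$, choosing distinct edges of $x$ at random. By (B1) and the local lemma, we may assume that each terminal $z$ in $J_i$ receives
\[
(1\pm10\xi)\,\frac{10s|z|}{kd\,\mu(J_i)}
\]
edges from each of $\Pi_i$ and $\Pi_{i+1}$, when these exist. For $0<i<h$, pair as many edges of the two kinds as possible. This gives paths, called \emph{hinges}, which follow a part of the sequence $J_0,\Pi_1,J_1,\dots,\Pi_h,J_h$. Over all matchings, at most $50q^4\Delta s/k$ hinges end at any terminal.

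Also give each terminal four slots for each pair containing its class, and regard each as a hinge of length 0. For a pair outside $E(\Gamma)$, forbid three groups covering it.

Extend each hinge at both ends by Lemma \ref{lem:requests}, with $W$ a single vertex and $H$ formed by the unused non-reserve edges. The plans avoid the forbidden groups and run $q$ times through the phases, with $\lceil\ell_0\rceil$ steps in each. The order is increasing after the hinge, and decreasing when read backwards from its start. The last step enters a forbidden group. Here $C_0$ depends only on $q$, so the lemma applies as $1/k\ll\gamma$.

The extensions have types at both ends. After any rejoining, a walk consists of a path following a part of the sequence of one matching (or lying in one pair), with at most one extension on each side. The two extensions avoid the forbidden groups except at their far ends, and their near ends have compatible types. This proves \ref{W4} and \ref{W5}.

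\subsection{Pieces}

Each point of $\mathbb F_q^m$ lies on at most $2r$ affine lines, and each direction has $r$ lines. For each non-port choose $2\Delta+2r$ unused edges to terminals with its own label. Choosing at random, we may assume that each terminal receives $O(s)$ of them. Put $2\Delta$ of them for each owner in $\Phi$.

Assign each unused non-reserve edge to a line containing the points of both its ends, and let $H_L$ be the graph assigned to $L$. Add some of the other chosen edges so that each non-port with point on $L$ has odd degree in $H_L$. Every node $x$ with point on $L$ has $(1\pm3\theta)|x|/r$ edges in $H_L$.

Decompose $H_L$ by Proposition \ref{prop:lovasz}. Cut each path at each inner vertex independently with probability $\pi=\theta r/d$. The resulting paths are \emph{pieces}, and the new ends are \emph{cut ends}. An end belongs to the node of its edge, except that an original end at a port is assigned to a terminal of this port. Ends at terminals are \emph{unlinked}, and the others are \emph{linked}. Finally, add up to two pieces of length 0 at each non-terminal node $x$, at random, so that its expected number of ends is $(1+3\theta)|x|/d$. Its expected number of cut ends is at least $\theta-7\theta^2$ times this.

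For an oriented piece $P$, let $a(P)=1$ if its head is a cut end, and $a(P)=0$ otherwise. Let $\lambda(P)$ be $\min(\pi|E(P)|,1/\theta)$, rounded down to a multiple of $\theta^2$. Let $a'(P)\ge a(P)$ indicate that $a(P)=1$ or $\pi|E(P)|\ge1/\theta$. Each step away from the tail meets a cut with probability at most $\pi$. So, given that a piece starts at a certain place in a certain direction,
\begin{equation}\label{eq:cut}
\mathbb E\,[a'(P)-\lambda(P)]\le\theta^2+2e^{-1/\theta}\le2\theta^2 .
\end{equation}

For a terminal $z$ and a line $L$, consider the ends of pieces of $H_L$ at the non-terminal nodes $x$ joined to $z$ by an unused reserve edge, with weights $1/|x|$. We record four weighted sums: the number of ends, the number of cut ends, and the sums of $a'$ and $\lambda$ over the pieces oriented away from these ends. Divide the original paths into stretches of length $\lceil1/(\theta\pi)\rceil$. The contribution of a stretch is non-negative and depends only on it and its two neighbours. It is $O(\log^2d/d)$ except with probability $d^{-\omega(1)}$. By the local lemma, we may assume that all these sums are within $o(1)$ of their expectations. We may also assume that each node has $O(\log^2d)$ ends, and that each piece has length at most $d^2$.

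\subsection{Concatenating the pieces}

Let $t=(q-1)q^{m-3}$. A \emph{schedule} is a sequence $J_0,L_1,J_1,\dots,L_h,J_h$, in which the $L_i$ are parallel lines, and $J_i$ is the set of labels with some given $(p_1,p_2)$ and with colour $c_0+i$. We use the following schedules, for all $c_0\in\mathbb Z_r$.
\begin{itemize}
\item Call a direction \emph{flat} if its first two coordinates are zero. For a flat direction, choose $y\in\mathbb F_q$ and an ordering $\sigma$. Each phase has $t$ lines with $p_2\ne y$. List them phase by phase in the order $\sigma$, and repeat the list $q$ times. All $J_i$ have $p_2=y$. For $0<i<h$ the set $J_i$ has the phase of $L_i$, and the phases of $J_0$ and $J_h$ are chosen freely.
\item For any other direction, choose a value of $(p_1,p_2)$, and use it for all $J_i$. List the $qt$ lines that avoid this value, and repeat the list $r$ times.
\end{itemize}
All lines of one direction occur equally often. For each $i$, all possible sets $J_i$ also occur equally often. Each schedule is divided into \emph{windows} of $t$ consecutive lines.

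Each piece of $H_L$ chooses a uniformly random orientation and a uniformly random occurrence $L=L_i$ in a schedule. If its tail is linked, we choose a random unused reserve edge from the node of the tail to a terminal in $J_{i-1}$. We do the same for its head and $J_i$, using distinct edges outside $\Phi$. These edges are called \emph{links}.

Fix a schedule, an index $i$ and a terminal $z$ in $J_i$. Let $I$ be the set of pieces at position $i$ whose head is linked to $z$, and $O$ the set of pieces at position $i+1$ whose tail is linked to $z$. A given end at $x$ chooses a given suitable edge with probability proportional to $1/|x|$, up to a factor $1\pm3\xi$. So by \eqref{eq:cut}, the recorded sums and the local lemma, we may assume the following, whenever the positions exist.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $|I|$ and $|O|$ are within a factor $1\pm10\xi$ of the same number, which is of order $s$. Summed over all schedules and indices of one direction, $|O|$ gives $(1\pm10\xi)(1+3\theta)s|z|/(2d)$.
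\item\label{P2} The mean of $a-\lambda$ over $O$ is at most $3\theta^2$.
\item\label{P3} The mean of $a$ over $I$ is at least $\theta-8\theta^2$.
\end{enumerate}

A \emph{chain} is a trail formed by pieces at consecutive positions of a schedule, with their links. We want its windows to be long. It may happen that all windows starting at some terminal are short. However, each short window is atypical as seen from at least one of its two ends, and this will be enough.

\begin{claim}\label{cl:chains}
The pieces can be arranged in chains so that every window of a chain, other than its first and last, has length at least $\ell_0$. Each terminal has at most $s/r$ chain ends other than linked ends at $J_0$ or $J_h$.
\end{claim}

\begin{proof}
At each index $i$ inside a window, give every pair in $I\times O$ the weight $1/\max(|I|,|O|)$. Starting from a piece, walk forwards and backwards within its window, using the weights as transition probabilities and stopping with the remaining probability. The probability of a resulting sequence does not depend on which of its pieces we started from. Its \emph{profile} records its positions and the values of $a$ and $\lambda$ along it. There are boundedly many profiles.

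Call the profile of a full window \emph{forward-rare} if $\sum(a-\lambda)>4\theta^2t$, and \emph{backward-rare} if $\sum a<(\theta-9\theta^2)t$. If it is neither, then $\sum\lambda\ge(1-13\theta)\theta t$, so the pieces have total length at least $(1-13\theta)td/r\ge\ell_0$.

Start from a uniform piece of a set $O$ at the beginning of a window. Each further piece is uniform in some set $O$. By \ref{P2} and Azuma's inequality, the profile is forward-rare with probability at most $e^{-\theta^7t}$. In the same way, start from a uniform piece of a set $I$ at the end of a window. By \ref{P3}, the profile is backward-rare with probability at most $e^{-\theta^7t}$.

Now let each piece independently run this walk and keep only the profile. Inside a window, a profile containing positions $i$ and $i+1$ has the same expected count in $I$ as in $O$. By the local lemma, we may assume that all counts are within $s^{2/3}$ of their expectations. Join pieces of $I$ to pieces of $O$ with the same profile as far as possible. By \ref{P1}, at most a $50\xi$-fraction is left. Between two windows, join pieces of $I$ that are not backward-rare to pieces of $O$ that are not forward-rare, as far as possible. A window joined at both ends is then long. A terminal has at most $6rs$ links, so at most $6rs(50\xi+3e^{-\theta^7t})$ of those considered stay unjoined. It also has $O(\log^2d)$ unlinked ends. The total is less than $s/r$.
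\end{proof}

A vertex can occur twice on a chain only at positions at least $qt$ apart. There are then at least $q-3$ long windows in between, so chains are self-avoiding.

Call the linked ends at $J_0$ and $J_h$ of flat schedules \emph{regular}. There are at least $r/q^2$ flat directions, and their schedules have $h\le qr$. By \ref{P1} and symmetry, for each ordering a terminal $z$ has $n_z\pm\gamma s$ regular ends from which the schedule is read in this order of phases, where $n_z\ge s/(2q^3q!)$. The other schedules have $h\ge r^2/2$. So by Claim \ref{cl:chains}, each terminal has at most $20s/r$ irregular ends.

\subsection{Completing the family}

\begin{proof}[Proof of Theorem \ref{thm:system}]
We extend all irregular ends by Lemma \ref{lem:requests}, in two batches, each containing at most one end of any chain. Let $H$ consist of the unused reserve edges outside $\Phi$. The lines of a schedule avoid some value of $(p_1,p_2)$, so the $k$ cells with this value contain boundedly many vertices of a chain, and form a base. We use the plan of Lemma \ref{lem:plan}, starting in the class of the terminal, and finish with a step within the last class to $p_2=0$. By the first property in that lemma, the same cells are still a base in the second batch.

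One case needs more care. Suppose that the other end of the chain is regular, with ordering $\sigma$, and that the chain meets only $i<q$ windows. We then begin the plan with at least $\ell_0$ steps in each of the phases $\sigma_{i+1},\dots,\sigma_q$, spread evenly over their cells with $p_2\ne y$ and connected through $\Gamma$. These phases contain at most one vertex of the chain besides its regular end, so this is feasible, and the base is unaffected.

Here $C_0$ depends only on $k$, so Lemma \ref{lem:requests} applies as $1/m\ll1/k$. Every regular end now has its ordering as a type, and all other ends have types too. All trails have length at least $q\ell/2$. Together with the trails with slots, they satisfy \ref{W1}, and \ref{W2} with $4\gamma s$ in place of $5\gamma s$.

It remains to create the deep ends. Consider only the trails without slots. Apply Lemma \ref{lem:match} at each terminal to two copies of each end, and average over the ends of each type. This gives symmetric transition probabilities between compatible ends, each of size $O(1/s)$. Let $h=\lceil\log^3d\rceil$, and make $h$ demands for each terminal and type. A candidate for a demand is a sequence of $h$ distinct trails, joined at compatible ends and starting at an end of the given kind. It also takes one of $\lfloor\sqrt s\rfloor$ tickets of the terminal at each joint, all its tickets being distinct.

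Start from a uniform end of the given kind, follow the transition probabilities, and choose tickets at random. This produces a candidate with probability at least $1/2$. The transitions are doubly stochastic. So the expected number of uses of any trail or ticket, summed over all demands, is at most $s^{-1/3}$. Hence $2j$ candidates, which have at most $4jh$ trails and tickets, cannot meet all candidates of $j$ demands. Proposition \ref{prop:haxell} gives disjoint candidates for all demands. We join the trails of each and call its first end deep. This gives \ref{W3}, and changes the counts in \ref{W2} by at most $2\sqrt s$. All lengths remain below $d^3$.
\end{proof}

\end{document}
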